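\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\DDD}{\mathcal D}
\newcommand{\HHH}{\mathcal H}
\newcommand{\PPP}{\mathcal P}
\newcommand{\AAAA}{\mathfrak A}
\newcommand{\SSSS}{\mathfrak S}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\OG}{\mathrm O}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\w}{\mathbf w}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Minimal sets of generators]
{Minimal sets of generators of the automorphism groups of three singular $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

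\begin{abstract}
Shimada found $16$, $15$ and $10$ generators for the automorphism groups of three singular $K3$ surfaces with a symplectic action of the alternating group of degree $6$. We show that the least numbers of generators are $10$, $12$ and $8$. These numbers are attained by double-plane involutions, together with one automorphism of order $4$ in the first case. We also determine the abelianizations, and treat the symplectic subgroups and an associated Enriques surface.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $X$ be a complex projective $K3$ surface, and let $\lambda\colon\Aut(X)\to\mathbb C^\times$ be the character by which $\Aut(X)$ acts on $H^{2,0}(X)$. Its kernel is the \emph{symplectic subgroup}. A \emph{double-plane involution} is the covering transformation of a morphism $X\to\P^2$ of degree $2$. If $X$ is \emph{singular}, that is, of Picard number $20$, then $X$ is determined by its oriented transcendental lattice and $\Aut(X)$ is infinite~\cite{SI}.

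We consider the singular $K3$ surfaces $X_0$, $X_1$, $X_2$ with transcendental lattices
$$
\begin{bmatrix}6&0\\0&6\end{bmatrix},\qquad
\begin{bmatrix}2&0\\0&12\end{bmatrix},\qquad
\begin{bmatrix}2&1\\1&8\end{bmatrix}.
$$
The alternating group $\AAAA_6$ acts symplectically on each of them. Shimada~\cite[Theorem~1.2]{Sh} proved that
\begin{itemize}
\item $\Aut(X_0)$ is generated by a purely non-symplectic automorphism $\rho$ of order $4$ and $15$ double-plane involutions,
\item $\Aut(X_1)$ is generated by a symplectic involution and $14$ double-plane involutions, and
\item $\Aut(X_2)$ is generated by $10$ double-plane involutions.
\end{itemize}
Our main result is the optimal form of this theorem.

\begin{theorem}\label{thm:main}
{\rm (0)} The group $\Aut(X_0)$ is generated by $\rho$ and $9$ double-plane involutions. Its abelianization is $\Z/4\Z\times(\Z/2\Z)^{9}$.

{\rm (1)} The group $\Aut(X_1)$ is generated by $12$ double-plane involutions. Its abelianization is $(\Z/2\Z)^{12}$.

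{\rm (2)} The group $\Aut(X_2)$ is generated by $8$ double-plane involutions. Its abelianization is $(\Z/2\Z)^{8}$.

In particular, the least numbers of generators of $\Aut(X_0)$, $\Aut(X_1)$, $\Aut(X_2)$ are $10$, $12$, $8$, respectively.
\end{theorem}

Note that no symplectic generator is needed for $X_1$. The proof also gives the following two results.

\begin{theorem}\label{thm:symp}
The least numbers of generators of the symplectic subgroups of $\Aut(X_0)$, $\Aut(X_1)$, $\Aut(X_2)$ are $17$, $11$, $7$, respectively.
\end{theorem}

The surface $X_0$ covers an Enriques surface $Z_0$ on which the Mathieu group $M_{10}$ acts. This surface was studied by Mukai and Ohashi~\cite{MO}, and five generators of $\Aut(Z_0)$ are given in~\cite{Sh}. We write $Q_8$ for the quaternion group and $SD_{16}$ for the semidihedral group of order $16$.

\begin{theorem}\label{thm:Z}
The group $\Aut(Z_0)$ is an amalgamated product
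$$
M_{10}*_{\,3^2:Q_8}(3^2:SD_{16}),
$$
and is generated by two elements of finite order.
\end{theorem}

Generators of the automorphism groups of other singular $K3$ surfaces were found by Vinberg~\cite{V}, Keum and Kondo~\cite{KK}, and Ujikawa~\cite{U}. Recently Keum, Oguiso and Yu~\cite{KOY} found $16$ generators for the Fermat quartic surface. The problem of describing $\Aut(X_0)$ goes back to~\cite{KOZ}. For the surfaces $X_k$, we know of no generating sets in the literature smaller than those of~\cite{Sh}.

Our starting point is the chamber that Shimada computed by Borcherds' method~\cite{B1,B2}. This is the only computer-aided input. We count walls modulo $2$ to obtain the lower bounds, in the same way as Millson~\cite{M} obtained cohomology classes from geodesic hypersurfaces. We then find relations among the generators from the diagram of Leech roots. The passage from subdiagrams to isometries that we use is due to Borcherds~\cite{B1,B2}; see also Brink and Howlett~\cite{BH}. Two of the relations are calculated in the Hoffman--Singleton graph, which has appeared in the geometry of $K3$ surfaces in~\cite{ShHS}. We do not obtain a complete set of defining relations of $\Aut(X_k)$.

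Section~\ref{sec:B} contains the results of~\cite{Sh} that we need and their translation into diagrams. The abelianizations are calculated in Section~\ref{sec:ab}. In Section~\ref{sec:HS}, we locate the Hoffman--Singleton graph among the Leech roots. Theorems~\ref{thm:main}, \ref{thm:symp} and~\ref{thm:Z} are proved in Sections~\ref{sec:proof}, \ref{sec:symp} and~\ref{sec:Z}.

\medskip
{\bf Conventions.} Groups act on lattices from the left. Root lattices are negative-definite, and a root is a vector of square-norm $-2$. For the subgroups and conjugacy classes of $\AAAA_6$, $\PGL_2(\F_9)$ and $M_{10}$, we refer to~\cite{Atlas}.

\section{Borcherds' method}\label{sec:B}
\subsection{Shimada's chamber}
Fix $k\in\{0,1,2\}$. Let $S$ be the N\'eron--Severi lattice of $X_k$, and $q_S$ its discriminant form on $S^\vee/S$. Let $\PPP$ be the positive cone, and $N\subset\PPP$ the set of nef classes. We put $G:=\Aut(X_k)$ and $\mu:=\lambda(G)$.

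Let $L$ be the even unimodular lattice of signature $(1,25)$, with Conway's isotropic Weyl vector $\w$. The set $\Pi$ of roots $r$ with $\gen{r,\w}=1$ is the set of \emph{Leech roots}. They are the simple roots of a fundamental chamber $\DDD$ of the Weyl group $W(L)$~\cite[Chapter~27]{CS}. We regard $\Pi$ as a diagram in which $r$ and $r'$ are joined by $\gen{r,r'}$ edges. It has a subdiagram of type $3E_8$. Let $\OG^+(L)$ be the group of isometries preserving the positive cone, and $\Co$ the stabilizer of $\DDD$ in it.

Shimada embeds $S$ primitively in $L$. The orthogonal complement $R$ is a root lattice of type
$$
2A_2+2A_1\;\;(k=0),\qquad A_3+A_2+A_1\;\;(k=1),\qquad A_4+A_2\;\;(k=2).
$$
Put $D:=\DDD\cap\PPP$. We identify a wall of $D$ with its primitive defining vector $v\in S^\vee$, taken positive on the interior of $D$. A wall is \emph{inner} if it is not a wall of $N$. A \emph{flip} of an inner wall $v$ is an involution in $G$ that interchanges $D$ with the chamber adjacent to it across $v$.

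\begin{theorem}[{\cite[Sections 1, 4, 5 and 8]{Sh}}]\label{thm:Sh}
{\rm (a)} Every isometry of $S$ extends to $L$. The group $G$ acts faithfully on $S$. It acts on $S^\vee/S$ through an embedding $\mu\hookrightarrow\OG(q_S)$ that sends $-1$ to $-1$, and it consists of all isometries that preserve $N$ and act on $S^\vee/S$ by an element of $\mu$. We have $(|\mu|,|\OG(q_S)|)=(2,4)$ for $k=1,2$. For $k=0$ these orders are $(4,16)$, we have $q_S(a,b)=-(a^2+b^2)/6$ on $(\Z/6\Z)^2$, and $\mu$ is generated by $(a,b)\mapsto(-b,a)$.

{\rm (b)} The $G$-translates of $D$ tessellate $N$. The stabilizer $F$ of $D$ in $G$ is finite, $\lambda(F)=\mu$, and the symplectic subgroup $\AAAA$ of $F$ is isomorphic to $\AAAA_6$. For $k=1,2$, we have $F\cong\PGL_2(\F_9)$, and the involutions in $F\setminus\AAAA$ are double-plane involutions. For $k=0$, the group $F$ contains $\rho$ and a central Enriques involution $\varepsilon$, and $F/\gen{\varepsilon}\cong M_{10}$.

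{\rm (c)} The inner walls form the $F$-orbits $o_i$ of Table~\ref{table:walls}, where $\nu_i=\gen{v,v}$ for $v\in o_i$. For $k=2$, the remaining walls are $36$ roots. For each $i$, some $v_i\in o_i$ has a flip $t_i$, which is a double-plane involution unless $(k,i)=(1,4)$. The group $G$ is generated by $F$ and the $t_i$.

{\rm (d)} The number of flips of a wall in $o_i$ is
\begin{itemize}
\item $4$ for $(k,i)=(0,2)$, and $6$ for $(k,i)=(1,6),(2,2)$;
\item $24$ for $(k,i)=(0,3)$, of which $12$ are symplectic;
\item $16$ for $(k,i)=(1,5),(2,1)$, of which exactly one is an Enriques involution.
\end{itemize}

{\rm (e)} The group $F$ has index $4$, $2$, $2$ for $k=0,1,2$ in the stabilizer $\widehat F$ of $D$ in $\OG(S)$. Two distinct orbits $o_i$, $o_j$ lie in one $\widehat F$-orbit exactly when $\{i,j\}$ is
\begin{gather*}
\{4,5\},\ \{9,10\}\text{ or }\{11,12\}\quad(k=0),\\
\{7,8\}\text{ or }\{11,12\}\quad(k=1),\qquad \{4,5\}\text{ or }\{6,7\}\quad(k=2).
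\end{gather*}
\end{theorem}

\begin{table}
{\small
$$
\renewcommand{\arraystretch}{1.35}\setlength{\arraycolsep}{3.5pt}
\begin{array}{cc|cccccccccccc}
&i&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
k=0&|o_i|&40&180&10&144&144&240&360&180&240&240&720&720\\
&-\nu_i&\frac32&\frac43&1&\frac56&\frac56&\frac23&\frac23&\frac13&\frac16&\frac16&\frac16&\frac16\\ \hline
k=1&|o_i|&10&30&72&60&12&40&120&120&120&180&120&120\\
&-\nu_i&\frac32&\frac43&\frac54&1&\frac56&\frac34&\frac7{12}&\frac7{12}&\frac13&\frac13&\frac1{12}&\frac1{12}\\ \hline
k=2&|o_i|&12&40&90&30&30&120&120\\
&-\nu_i&\frac43&\frac65&\frac45&\frac8{15}&\frac8{15}&\frac2{15}&\frac2{15}
\end{array}
$$}
\caption{The inner walls of $D$, from \cite[Table 1.1]{Sh}}\label{table:walls}
\end{table}

Let $F_v$ be the stabilizer in $F$ of a wall $v\in o_i$. A flip $t$ of $v$ normalizes $F_v$, and the flips of $v$ are the involutions in $tF_v$. Moreover,
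\begin{equation}\label{eq:Fv}
2\nu_i\notin\Z\quad\Longrightarrow\quad F_v\subset\AAAA.
\end{equation}
Indeed, if $F_v\not\subset\AAAA$, then some element of $F_v$ acts on $S^\vee/S$ as $-1$, and hence $2v\in S$.

\subsection{Spherical subdiagrams}
A subset $J\subset\Pi$ is \emph{spherical} if it is a diagram of type $ADE$. We then denote by $\DDD_J$ the face of $\DDD$ orthogonal to $J$, and by $w_J$ the longest element of the Weyl group of $J$. Recall that $-w_J$ reverses each component of type $A_n$ and is the identity on a component of type $D_4$.

We use the following standard facts on reflection groups. The roots orthogonal to a relative interior point of $\DDD_J$ form the root system with base $J$. Each cell of the tessellation of the positive cone of $L$ by the $W(L)$-translates of $\DDD$ is $W(L)$-equivalent to exactly one $\DDD_J$. Hence $\DDD_J$ and $\DDD_{J'}$ are $\OG^+(L)$-equivalent if and only if $J$ and $J'$ are $\Co$-equivalent. In particular, $D=\DDD_{J_0}$ for a base $J_0\subset\Pi$ of $R$.

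\begin{lemma}\label{lem:faces}
{\rm (1)} The walls of $D$ are the orthogonal projections $x_S\in S^\vee$ of those $x\in\Pi\setminus J_0$ for which $J_0\cup\{x\}$ is spherical.

{\rm (2)} Every subdiagram of $\Pi$ isomorphic to $J_0$ is $\Co$-equivalent to $J_0$.
\end{lemma}

\begin{proof}
Let $J$ be spherical with $|J|\le7$. Each class in $\gen J^\vee/\gen J$ contains a vector of square-norm $\ge-|J|/2>-4$. So every proper even overlattice of $\gen J$ has an additional root. Since the primitive closure of $\gen J$ has no additional roots, $\gen J$ is primitive in $L$.

(1) The facets of $\DDD_{J_0}$ are the faces $\DDD_{J_0\cup\{x\}}$. The vector $x_S$ is primitive in $S^\vee\cong L/R$ by what we have just seen.

(2) Let $J$ be such a subdiagram. By~\cite[Theorem~1.14.4]{N}, an element of $\OG^+(L)$ maps $\gen J$ to $R$. It maps $\DDD_J$ to a cell of full dimension in $\PPP$. We can move this cell into $N$ by $W(S)$, and then to $D$ by $G$. These isometries extend to $L$.
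\end{proof}

Thus, changing the embedding by an element of $\Co$, \emph{we may take as $J_0$ any subdiagram of the right type}. Note also that the elements of $\Co$ fixing $J_0$ pointwise restrict faithfully to elements of $\AAAA$.

\begin{lemma}\label{lem:invol}
Let $J\supset J_0$ be spherical, and suppose that no root of $\gen J$ lies in $S$. Let $c\in\Co$ be an involution that acts on $J$ as $-w_J$. Then $w_Jc$ preserves $\DDD_J$, acts on $\gen J$ as $-1$, and restricts to an involution in $G$ with $\lambda=-1$. If $J=J_0\cup\{x\}$, this involution is a flip of $x_S$.
\end{lemma}

\begin{proof}
The involutions $c$ and $w_J$ commute and preserve $\DDD_J$. Their product is $-1$ on $\gen J$, so it preserves $S$ and is $-1$ on $S^\vee/S$. The relative interior of $\DDD_J$ lies in the interior of $N$, so $w_Jc$ preserves $N$. Now apply Theorem~\ref{thm:Sh}(a).
\end{proof}

For a connected spherical diagram $Q\subset\Pi$, let $\Delta(Q)$ be the diagram of the Leech roots orthogonal to $Q$.

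\begin{lemma}\label{lem:holes}
{\rm (1)} If $Q$ contains $A_4$, then $\Delta(Q)$ is a simple graph with no cycles of length $3$ or $4$.

{\rm (2)} If $Q$ is of type $A_5$, then $\Delta(Q)$ has no cycles of length $5$.

{\rm (3)} If $Q$ is of type $D_6$ or $E_6$, then no two adjacent vertices of $\Delta(Q)$ both have degree $\ge3$.
\end{lemma}

\begin{proof}
Let $E\subset\Delta(Q)$ be a connected extended Dynkin diagram with null vector $f$. The Leech roots orthogonal to $f$ form the extended Dynkin diagram of a Niemeier lattice (see \cite[Chapters~23 and~26]{CS} and~\cite{B0}). Then $E$ is one of its components, and $Q$ lies in another. If $E$ is of type $\tilde A_1$, $\tilde A_2$, $\tilde A_3$, $\tilde A_4$ or $\tilde D_5$, the Niemeier root system is
$$
24A_1,\quad 12A_2,\quad 8A_3,\quad 6A_4\quad\text{or}\quad 2A_7+2D_5,
$$
respectively. This excludes the first three types in case (1), the fourth in case (2), and the fifth in case (3).

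It remains to exclude $n:=\gen{u,u'}\ge3$ for $u,u'\in\Delta(Q)$. We may assume that $Q=\{q_1,\dots,q_4\}$ is of type $A_4$. The projection of $\w$ to $Q^\perp\otimes\Q$ is
\begin{equation}\label{eq:w}
\w'=\w+2q_1+3q_2+3q_3+2q_4,
\end{equation}
and has square-norm $10$. The Hodge index inequality for $\w'$ and $u+u'$ gives $10(2n-4)\le4$. Hence $n\le2$.
\end{proof}

\section{The abelianizations}\label{sec:ab}
We put
$$
I:=\begin{cases}
\{1,\dots,10\}\setminus\{7\}&\text{if $k=0$,}\\
\{1,\dots,12\}\setminus\{10\}&\text{if $k=1$,}\\
\{1,\dots,7\}&\text{if $k=2$,}
\end{cases}
$$
so that $|I|=9$, $11$, $7$.

\begin{proposition}\label{prop:I}
The group $G$ is generated by $F$ and the $t_i$ with $i\in I$.
\end{proposition}

\begin{proof}
Give the common facet of two adjacent chambers in $N$ the label $i$ if $G$ carries it to a facet of $D$ in $o_i$. Since every inner wall has a flip, the label is well-defined. Suppose that a cell of codimension $2$ is surrounded by four chambers in $N$, separated by facets with labels $1,i,1,j$ in cyclic order. Going around the cell, we obtain
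\begin{equation}\label{eq:square}
t_j\in Ft_1Ft_iFt_1F.
\end{equation}
We construct such cells from a subdiagram $Q$ of one component of $3E_8\subset\Pi$ and a vertex $x\in Q$, as follows.
$$
\begin{array}{c|c|c|c}
k&Q&Q\setminus\{x\}&\gen{x_S,x_S}\\ \hline
0&A_5&2A_2&-2/3\\
0&E_6&2A_2+A_1&-1/6\\
1&D_6&A_3+A_2&-1/3
\end{array}
$$
The graph $\Delta(Q)$ contains a diagram $E_8$.

In the first row, choose a path $p'',u,p,p'$ in this $E_8$, and put $J:=Q\cup\{p,p''\}$ and $J':=Q\cup\{p',p''\}$. The vertices $p,p''$ have a common neighbor in $\Delta(Q)$, while $p',p''$ have none by Lemma~\ref{lem:holes}(2).

In the other rows, let $p$ be the branch vertex of this $E_8$ and $p'$ one of its neighbors, and put $J:=Q\cup\{p\}$ and $J':=Q\cup\{p'\}$. By Lemma~\ref{lem:holes}(3), the vertices $p$ and $p'$ have different degrees in $\Delta(Q)$.

In all cases, therefore, $J$ and $J'$ are not $\Co$-equivalent. Take $J_0:=J\setminus\{x\}$ and $K:=J\cup\{p'\}$. Every root of $\gen K$ projects to a multiple of $x_S$ or of $p'_S$. These two vectors are orthogonal. The square-norm of $x_S$ is shown above, and that of $p'_S=p'+p/2$ is $-3/2$. So both are inner walls, the cell $\DDD_K$ is surrounded by four chambers in $N$, and the two facets in $(p'_S)^\perp$ have label $1$.

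One of the two facets in $(x_S)^\perp$ is $\DDD_J$. On the other one, we have $\gen{\cdot,p}=0$ and $\gen{\cdot,p'}\le0$. In the root system $A_2$, the negative of one fundamental weight is conjugate to the other. Hence the Weyl group of $\{p,p'\}$ carries this second facet to $\DDD_{J'}$. The two facets are thus not $\OG^+(L)$-equivalent. Since $\widehat F$ extends to $L$, their labels belong to different $\widehat F$-orbits.

By Table~\ref{table:walls} and Theorem~\ref{thm:Sh}(e), these labels are $6$ and $7$ in the first row, and $9$ and $10$ in the third. In the second row, one label is in $\{9,10\}$ and the other is in $\{11,12\}$. The same holds for all translates of this configuration by $G$ and $\widehat F$, and both $11$ and $12$ occur among them. Now~\eqref{eq:square} eliminates $t_7,t_{11},t_{12}$ for $k=0$, and $t_{10}$ for $k=1$.
\end{proof}

\begin{proposition}\label{prop:ab}
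The abelianization of $G$ is $\mu\times(\Z/2\Z)^{|I|}$.
\end{proposition}

\begin{proof}
Let $\HHH_i$ be the $G$-orbit of the hyperplane $(v_i)^\perp$. We first show that the $\HHH_i$ with $i\in I$ are distinct. Suppose that $\HHH_i=\HHH_j$ with $i\ne j$. Then $\nu_i=\nu_j$, and the classes in $S^\vee/S$ of the vectors in $o_i\cup o_j$ form a single $\mu$-orbit. By the choice of $I$, the set $o_i\cup o_j$ is an $\widehat F$-orbit. The map $\widehat F\to\OG(q_S)$ is surjective, because the inverse image $F$ of $\mu$ maps onto $\mu$ and has index $[\OG(q_S):\mu]$. So the $\mu$-orbit of the class of $v_i$ is invariant under $\OG(q_S)$.

For $k=1$, the number $\nu_i$ has denominator $12$, so the order of this class is divisible by $12$. The isometry ``multiplication by $5$'' then moves it out of its $\mu$-orbit. For $k=2$, the denominator is $15$, and we use multiplication by $4$. For $k=0$, we have $\nu_i=-5/6$ or $-1/6$. The $2$-part of the class is then $(1,0)$ or $(0,1)$, and its $3$-part is nonzero. Since $\mu$ acts freely on the nonzero $3$-parts, the isometry that exchanges the coordinates of the $2$-part only moves the class out of its $\mu$-orbit. In each case we have a contradiction.

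Choose an interior point $a$ of $D$. For $g\in G$, let $\chi_i(g)\in\Z/2\Z$ be the parity of the number of hyperplanes in $\HHH_i$ that separate $a$ from $ga$. These hyperplanes are traces of mirrors of $W(L)$. Hence they are locally finite and do not meet the interior of any chamber. Since $\HHH_i$ is $G$-invariant, $\chi_i$ is a homomorphism. It vanishes on $F$, and $\chi_i(t_j)=\delta_{ij}$ for $i,j\in I$. Therefore
$$
(\lambda,(\chi_i)_{i\in I})\colon G\to\mu\times(\Z/2\Z)^{|I|}
$$
is surjective. On the other hand, $F$ has abelianization $\mu$, because $\AAAA$ is perfect. By Proposition~\ref{prop:I}, the abelianization of $G$ has order at most $|\mu|\,2^{|I|}$.
\end{proof}

\section{The Hoffman--Singleton graph}\label{sec:HS}
The Hoffman--Singleton graph is the unique graph of degree $7$ and girth $5$ on $50$ vertices. We use the following properties; see~\cite[Section~13.1]{BCN} and~\cite{Atlas}.
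\begin{itemize}
\item[(H1)] Two non-adjacent vertices have exactly one common neighbor. The adjacency matrix $M$ has eigenvalues $7,2,-3$ with multiplicities $1,28,21$.
\item[(H2)] The automorphism group is $\PSU_3(5).2$, of order $252000$. The stabilizer of a vertex is the symmetric group $\SSSS_7$ on its neighbors, and meets $\PSU_3(5)$ in $\AAAA_7$.
\item[(H3)] The stabilizer $\SSSS_6$ of two adjacent vertices acts on the six other neighbors of each of them. The two actions differ by an outer automorphism of $\SSSS_6$.
\item[(H4)] The complement of any $15$ pairwise non-adjacent vertices is the odd graph $O_4$. Its stabilizer in $\PSU_3(5)$ is $\AAAA_7$, acting in the natural way.
\end{itemize}
Here the vertices of $O_4$ are the $3$-element subsets of a $7$-element set, and disjoint subsets are adjacent. Its automorphism group is $\SSSS_7$, and its eigenvalue $2$ has multiplicity $14$.

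From now on, $Q=\{q_1,q_2,q_3,q_4\}$ denotes the component $A_4$ of a diagram $J_0$ for $k=2$. We also fix a Leech root $y$ that gives a wall in $o_2$ for this diagram. Since $\nu_2=-2+4/5$, the root $y$ is joined to an end of $Q$ and to no other vertex of $J_0$. So $Q':=Q\cup\{y\}$ is of type $A_5$.

\begin{proposition}\label{prop:HS}
{\rm (1)} The graph $\Delta(Q)$ is the Hoffman--Singleton graph, and the stabilizer of $Q$ in $\Co$ is its full automorphism group. The elements that reverse $Q$ are those outside $\PSU_3(5)$.

{\rm (2)} The graph $\Delta(Q')$ is $O_4$, and the stabilizer of $Q'$ in $\Co$ is its full automorphism group $\SSSS_7$. The elements that reverse $Q'$ are the odd permutations.
\end{proposition}

\begin{proof}
(1) We can take $J_0=Q\cup e$ for any edge $e$ of $\Delta(Q)$. The vertices of $\Delta(Q)\setminus e$ joined to $e$ correspond to the $12$ walls of square-norm $-4/3$. Six are joined to each end, since a non-symplectic element of $F$ extends to an element of $\Co$ that reverses both $e$ and $Q$. The vertices not joined to $e$ correspond to the $36$ walls of square-norm $-2$. So $\Delta(Q)$ has $50$ vertices, and its non-isolated vertices have degree $7$. By Lemma~\ref{lem:holes}(1), a component containing an edge has at least $1+7+42=50$ vertices. Hence $\Delta(Q)$ is the Hoffman--Singleton graph.

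Its Gram matrix $M-2$ has rank $22$, so $\Delta(Q)$ spans $Q^\perp\otimes\Q$. An element of $\Co$ that preserves $Q$ and is trivial on $Q^\perp$ is trivial on the discriminant group of $\gen Q$, and hence on $Q$. Thus the stabilizer of $Q$ acts faithfully on $\Delta(Q)$. It is transitive on the $175$ edges by Lemma~\ref{lem:faces}(2). Each of the $1440$ elements of $\widehat F$ extends to $L$, and the extension can be corrected by $W(R)$ so that it preserves $J_0$ and hence $\DDD$. The stabilizer therefore has order at least $175\cdot1440=252000$. The elements that do not reverse $Q$ form a subgroup of index $2$, which must be $\PSU_3(5)$.

(2) Consider the non-negative function $\varphi(u):=\gen{y,u}$ on $\Delta(Q)$. It lies in the image of $M-2$, so $(M+3)\varphi$ is constant. The sum of the $50$ vertices has product $5$ with each vertex, and hence equals $5\w'$. By~\eqref{eq:w}, we have $\sum\varphi(u)=15$, and so $(M+3)\varphi=3$. It follows that $\varphi$ is the characteristic function of $15$ pairwise non-adjacent vertices. The root $y$ is determined by $\varphi$ and its products with $Q$. By (H4), we have $\Delta(Q')\cong O_4$, and the pointwise stabilizer of $Q'$ is $\AAAA_7$.

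Put $J:=J_0\cup\{y\}$ for the original $J_0$. A non-symplectic flip $t$ of $y_S$ extends to $L$ as $-1$ on $\gen J$. Then $w_Jt$ preserves $J$ and $\DDD_J$, so it is an element of $\Co$ that reverses $Q'$. Finally, $\Delta(Q')$ spans a space of dimension $35-14=21$, so the action on $O_4$ is faithful as in (1).
\end{proof}

Let $m$ be a vertex of $\Delta(Q)$ with neighbors $l_1,\dots,l_7$. We write the elements of its stabilizer as permutations of $\{1,\dots,7\}$.

\begin{lemma}\label{lem:transp}
The transposition $c=(6\,7)$ fixes only the vertices $m,l_1,\dots,l_5$. The $12$ neighbors of $l_6$ and $l_7$ other than $m$ form a diagram $6A_2$, and $c$ reverses each of its components. The invariant part of $Q^\perp$ under $c$ has rank $12$.
\end{lemma}

\begin{proof}
By (H3), for $i\le5$, the element $c$ acts without fixed points on the neighbors of $l_i$ other than $m$. This gives the first assertion. By (H1), adjacency defines a bijection from the six other neighbors of $l_6$ to those of $l_7$. Both this bijection and $c$ commute with $\SSSS_5$. By (H3), this group is doubly transitive on the six vertices, so the two bijections agree.

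Since there are no triangles, these $12$ vertices are the only ones adjacent to their images under $c$. Let $\alpha$ and $\beta$ be the traces of $c$ on the eigenspaces of $M$ for $2$ and $-3$. The traces of $c$ and $Mc$ give
$$
1+\alpha+\beta=6,\qquad 7+2\alpha-3\beta=12.
$$
Hence $\beta=1$, and $c$ has trace $1+\beta=2$ on the $22$-dimensional space $Q^\perp\otimes\Q$.
\end{proof}

\begin{lemma}\label{lem:A4A3}
Suppose that $k=1$ or $2$, and that $J_0\subset J:=Q\cup\{l_1,m,l_2\}$. If $c=(1\,2)\pi$, where $\pi$ is a product of two disjoint transpositions of $\{3,\dots,7\}$, then $w_Jc$ is a double-plane involution.
\end{lemma}

\begin{proof}
The wall given by $J$ has square-norm $-5/6$ for $k=1$ and $-4/3$ for $k=2$. So it has $16$ flips. By Lemma~\ref{lem:invol}, they are the elements $w_J(1\,2)\pi$ with $\pi\in\AAAA_5$ and $\pi^2=1$. The $15$ flips with $\pi\ne1$ are conjugate under $\AAAA$. Hence the unique Enriques flip has $\pi=1$, and the double-plane flip provided by Theorem~\ref{thm:Sh}(c) is among the other $15$.
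\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
The abelianizations and the lower bounds are given by Proposition~\ref{prop:ab}. For each $k$, we choose $|I|+1$ automorphisms of the stated kinds, and denote by $H$ the group that they generate. By Proposition~\ref{prop:I}, it is enough to show that $H$ contains $F$ and meets $Ft_iF$ for each $i\in I$.

\begin{lemma}\label{lem:PGL}
For $k=1,2$, the group $F$ is generated by any element of order $3$ together with any involution in $F\setminus\AAAA$.
\end{lemma}

\begin{proof}
The maximal subgroups of $\PGL_2(\F_9)$ of order divisible by $3$ are $\AAAA_6$ and the Borel subgroups $3^2:8$. All involutions of a Borel subgroup lie in $\AAAA_6$.
\end{proof}

\begin{lemma}\label{lem:z}
Let $(k,i)$ be $(0,2)$ or $(1,6)$, and let $z\in\AAAA$ be an involution. There is an $\AAAA$-conjugate $t$ of $t_i$ such that $tzt$ lies in $\AAAA$, and $z\cdot tzt$ has order $2$ or $4$ if $k=0$ and order $3$ if $k=1$.
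\end{lemma}

\begin{proof}
By~\eqref{eq:Fv} and Table~\ref{table:walls}, the group $F_{v_i}$ is a subgroup of $\AAAA_6$ of order $8$ or $18$, respectively. So it is the dihedral group with $5$ involutions, or the group $3^2:2$ with $9$ involutions. In both cases it is generated by its involutions. If $t_i$ centralized it, the wall $v_i$ would have $6$ or $10$ flips, whereas it has $4$ or $6$. Hence $t_i$ moves some involution of $F_{v_i}$ to another one, and their product has the stated order. Finally, all involutions of $\AAAA_6$ are conjugate.
\end{proof}

\subsection{The surface $X_0$}\label{subsec:X0}
For $v\in o_3$, the group $F_v$ has index $10$ in $F$. It follows that $B:=F_v\cap\AAAA$ is a maximal subgroup $3^2:4$ of $\AAAA$, that $F_v$ is the normalizer of its Sylow $3$-subgroup $P\cong\F_3^2$, and that $F_v/\gen\varepsilon\cong3^2:Q_8$. The image of $\rho$ in $M_{10}$ lies outside $\AAAA_6$ and has order $4$. Such elements form one conjugacy class, so we can choose $v$ with $\rho\in F_v$. Let $t$ be a flip of $v$ that is $F$-conjugate to $t_3$. It commutes with $\varepsilon$, which generates the center of $F_v$.

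We claim that $t$ acts on $P$ as a reflection. Otherwise it acts as $\pm1$. The centralizer of $P$ in the symplectic group $\gen{B,\varepsilon t}$ of order $72$ then has order $18$, and so this group is $B\times\Z/2\Z$. But then $v$ would have $1+9$ symplectic flips instead of $12$. This proves the claim.

A reflection in $\mathrm{GL}_2(\F_3)$ generates $SD_{16}$ together with $Q_8$. It normalizes one of the three cyclic subgroups of order $4$ of $Q_8$ and interchanges the other two. The one normalized by $t$ is the image of $B$, which does not contain the image of $\rho$. Hence the commutator $[\rho,t]\in B$ acts on $P$ with order $4$.

The group $\gen{F_v,t}$ is an extension of a $2$-group by $P$, and $P$ permutes its Sylow $2$-subgroups simply transitively. Since $\rho$ fixes no nonzero vector of $P$, it lies in only one of them. That subgroup contains at most one of the three $P$-conjugates of $t$. Replacing $t$ by another of these conjugates, we may assume that $\gen{\rho,t}$ is not a $2$-group, and hence meets $P$ nontrivially. As $\rho$ acts irreducibly on $P$, we obtain $\gen{\rho,t}\supset B$.

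Apply Lemma~\ref{lem:z} to an involution $z\in B$, and call the resulting flip $t'$. The Sylow $2$-subgroups of $B$ are cyclic, so $t'zt'\notin B$. By the maximality of $B$, the group $\gen{\rho,t,t'}$ contains $\AAAA$, and hence $F$. Therefore $G$ is generated by
$$
\rho,\quad t,\quad t',\quad t_1,\ t_4,\ t_5,\ t_6,\ t_8,\ t_9,\ t_{10}.
$$

\subsection{The surface $X_1$}
In the notation of Section~\ref{sec:HS}, put
$$
U:=\{l_1,m,l_2\},\qquad V:=U\cup\{l_3\},\qquad K:=Q\cup V,\qquad J_0:=\{q_1,q_2,q_4\}\cup U.
$$
The roots $l_3$ and $q_3$ give mutually orthogonal walls $v\in o_4$ and $v'\in o_5$, of square-norms $-1$ and $-5/6$. Every root of $\gen K$ lies in $\gen{J_0\cup\{l_3\}}$ or in $\gen{J_0\cup\{q_3\}}$. So none of them lies in $S$, and $\DDD_K$ is surrounded by four chambers in $N$. Put
$$
c:=(6\,7),\qquad c':=(1\,2)(4\,6)(5\,7),\qquad s:=w_Qw_Vc,\qquad t:=w_Qw_Uc'.
$$
By Lemma~\ref{lem:invol}, $s$ and $t$ are non-symplectic involutions in $G$, and $t$ is a flip of $v'$. By Lemma~\ref{lem:A4A3}, $t$ is a double-plane involution.

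\begin{lemma}
The involution $s$ is a double-plane involution.
\end{lemma}

\begin{proof}
It acts as $-1$ on $\gen K$ and as $c$ on $K^\perp$. By Lemma~\ref{lem:transp}, its invariant part in $S$ has rank $12-4=8$. The $12$ roots of the diagram $6A_2$ in that lemma are orthogonal to $K$. They are walls of $D$ of square-norm $-2$, hence classes of smooth rational curves. The involution $s$ interchanges the two curves of each $A_2$ and fixes their common point. Therefore $Y:=X_1/\gen s$ is a smooth rational surface of Picard number $8$, and these curves map to six disjoint $(-1)$-curves. Contracting them, we obtain a Hirzebruch surface $Y'$.

For $j=4,5$, consider the null vector $f_j:=2m+l_1+l_2+l_3+l_j$ of a diagram $\tilde D_4$. It is orthogonal to $K$ and has non-negative product with every Leech root. So it is a nef isotropic class in $S$. It is also invariant under $s$ and orthogonal to the $12$ curves. Hence $f_4$ and $f_5$ come from two non-proportional nef isotropic rational classes on $Y'$, which forces $Y'\cong\P^1\times\P^1$. The blow-up of $\P^1\times\P^1$ at a point has a birational morphism to $\P^2$, and therefore so does $Y$.
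\end{proof}

The elements $w_U$ and $w_V$ commute with each other and with $c$ and $c'$. Since $st=w_Vw_Ucc'$, we have
$$
z:=(st)^2=(cc')^2=(4\,5)(6\,7).
$$
This is an involution in $\AAAA$. Let $t'$ be the conjugate of $t_6$ given by Lemma~\ref{lem:z} for $z$, and let $\tau$ be an involution in $F\setminus\AAAA$. Let $H$ be generated by the $12$ double-plane involutions
$$
\tau,\quad s,\quad t,\quad t',\quad t_1,\ t_2,\ t_3,\ t_7,\ t_8,\ t_9,\ t_{11},\ t_{12}.
$$
It contains the element $zt'zt'\in\AAAA$ of order $3$, so it contains $F$ by Lemma~\ref{lem:PGL}. The element $st$ preserves $\DDD_K$, fixes $v'$ and negates $v$. Hence it maps $D$ to the chamber adjacent across $v$, and so $st\in Ft_4F$. Thus $H=G$.

\subsection{The surface $X_2$}
Identify the vertices of $\Delta(Q')$ with the $3$-element subsets of $\Z/7\Z$. The vertices $p_j:=\{j,j+2,j+4\}$ form a heptagon. It is rotated by the even permutation $\gamma\colon n\mapsto n+1$, which is an element of $\Co$ fixing $Q'$ pointwise.

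\begin{lemma}\label{lem:theta}
There is an involution $\theta\in\Co$ that reverses $Q$ and satisfies $\theta\gamma\theta=\gamma^{-1}$ and $\theta p_j=p_{1-j}$. The involution $\theta':=\gamma^{-1}\theta$ fixes $p_0$, and acts on its neighbors in $\Delta(Q)$ as a product of three transpositions.
\end{lemma}

\begin{proof}
Since $50\equiv1\bmod7$, the element $\gamma$ fixes a vertex $m$ of $\Delta(Q)$. It permutes the neighbors of $m$ cyclically, so by (H1) it fixes no other vertex. Hence the normalizer of $\gen\gamma$ in the automorphism group of $\Delta(Q)$ is the subgroup $7:6$ of the stabilizer $\SSSS_7$ of $m$. Let $\eta$ be an element of order $6$ in it, and let $l$ be the neighbor of $m$ fixed by $\eta$.

The $p_j$ are at distance $2$ from $m$, because there are no triangles. So one of them, say $p_a$, is adjacent to $l$. By (H3), $\eta$ has orbits of lengths $1,2,3$ on the neighbors of $l$ other than $m$. If $\eta^2$ fixed $p_a$, it would induce an automorphism of order $3$ of the heptagon, which is impossible. So the orbit of $p_a$ has length $3$.

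Thus $\eta^3$ fixes $p_a$ and inverts $\gamma$. It is odd in the stabilizer of $m$, and so reverses $Q$. We take for $\theta$ the appropriate reflection in the dihedral group $\gen{\gamma,\eta^3}$. The involution $\theta'$ is odd in the stabilizer of $p_0$, and it fixes the vertex $m$ at distance $2$ from $p_0$. By Lemma~\ref{lem:transp}, it is not a transposition.
\end{proof}

Put
$$
e:=\{p_0,p_1\},\qquad e':=\{p_{-1},p_0\},\qquad U:=e\cup e',\qquad J_0:=Q\cup e.
$$
Let $\delta$ be the permutation $(0\,5)(1\,2)(3\,4)$ of $\Z/7\Z$. As an element of $\Co$, it reverses $Q'$ and $e$. By Lemma~\ref{lem:invol}, we have three involutions
$$
\tau:=w_Qw_e\theta,\qquad t:=w_Qw_U\theta',\qquad t':=w_{Q'}w_e\delta
$$
in $G$. Here $\tau\in F\setminus\AAAA$, while $t$ and $t'$ are flips of walls in $o_1$ and $o_2$. By Theorem~\ref{thm:Sh}(b) and Lemma~\ref{lem:A4A3}, $\tau$ and $t$ are double-plane involutions.

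We show that $t'$ is one as well. The six flips of $y_S$ are the elements $w_{Q'}w_e\delta'$, where $\delta'$ runs through the six involutions in $\SSSS_7$ that interchange $p_0$ and $p_1$. These $\delta'$ are conjugate under the stabilizer $\SSSS_3\times\SSSS_3$ of $p_0$ and $p_1$. For $\sigma$ in this stabilizer, put $\tilde\sigma:=\sigma$ if $\sigma$ is even, and $\tilde\sigma:=w_{Q'}\sigma$ if it is odd. Then $\tilde\sigma$ preserves $R$ and $\DDD_{Q'\cup e}$, and hence $N$. Conjugation by the elements $\tilde\sigma$ is transitive on the six flips. Now the polarizations of degree $2$, and the actions of their involutions on $S$, are determined by the pair $(S,N)$~\cite[Section~7.2]{Sh}. Since one of the six flips is a double-plane involution, all of them are.

Using $\theta'e=\gamma^{-1}e=e'$, we calculate
$$
t\tau=w_Uw_{e'}\gamma^{-1},\qquad t\tau t'=w_Uw_{Q'}\gamma^{-1}\delta.
$$
The permutation $\gamma^{-1}\delta=(0\,4\,2)(5\,6)$ fixes $p_0=\{0,2,4\}$ and interchanges $p_1=\{1,3,5\}$ with $p_{-1}=\{1,3,6\}$. So it commutes with $w_Uw_{Q'}$, and
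$$
(t\tau t')^2=(0\,2\,4).
$$
This element of $\Co$ has order $3$ and fixes $J_0$ pointwise, so it lies in $\AAAA$. By Lemma~\ref{lem:PGL}, we have $\gen{\tau,t,t'}\supset F$. Hence $G$ is generated by the $8$ double-plane involutions
$$
\tau,\quad t,\quad t',\quad t_3,\ t_4,\ t_5,\ t_6,\ t_7.
$$
This completes the proof of Theorem~\ref{thm:main}. \qed

\section{The symplectic subgroups}\label{sec:symp}
We prove Theorem~\ref{thm:symp}. Let $G_s$ be the kernel of $\lambda$.

Suppose that $k=1$ or $2$. Then $G$ is generated by $|I|+1$ involutions outside the subgroup $G_s$ of index $2$. So $G_s$ is generated by the $|I|$ products of the first of them with the others. If it had fewer generators, then $G$ would have fewer than $|I|+1$.

Suppose that $k=0$. For $i\in I\setminus\{3\}$, the class of $\rho v_i$ in $S^\vee/S$ differs from those of $\pm v_i$. Indeed, the class of $v_1$ is $(3,0)$ or $(0,3)$, and the other classes have nonzero $3$-part. Hence the hyperplanes $(v_i)^\perp$ for $i\in I$ and $(\rho v_i)^\perp$ for $i\in I\setminus\{3\}$ lie in $17$ distinct $G_s$-orbits. Since $G_s$ is transitive on the chambers in $N$, the construction in Proposition~\ref{prop:ab} gives a surjection $G_s\to(\Z/2\Z)^{17}$.

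For the upper bound, take as $t_3$ the flip $t$ of Section~\ref{subsec:X0}, and put $g_i:=\varepsilon t_i$ and $g_i':=\rho g_i\rho^{-1}$ for $i\in I$. Conjugation by $\varepsilon$ inverts these elements, and $\rho^2\in\varepsilon\AAAA$. So the subgroup that they generate together with $\AAAA$ is normalized by $F$. By Proposition~\ref{prop:I}, it is normal in $G$ of index at most $4$, and hence equals $G_s$. Since $g_3'\in g_3B$, we can omit $g_3'$. We may replace each of the remaining $17$ elements $g$ by any element of $\AAAA g\AAAA$. It suffices to do this in such a way that they generate a group containing $\AAAA$.

The involution $g_3$ acts on $P$ as a reflection, so it commutes with some $b\in P$ of order $3$. Replace $g_3$ by $g_3b$, which has $b$ as a power. The group $\AAAA_6$ is generated by $b$ and two conjugates $b'$, $b''$ of $b$. For $i=9,10$, the element $g_i$ normalizes $F_{v_i}$, a subgroup of $\AAAA$ of order $6$. Moreover, $\rho$ interchanges the two conjugacy classes of subgroups of order $3$ in $\AAAA$. Hence one of $g_i,g_i'$ has an $\AAAA$-conjugate that normalizes $\gen b$. Multiplying this conjugate by an element of $\AAAA$, we can make it conjugate $\gen b$ to $\gen{b'}$ for $i=9$, and to $\gen{b''}$ for $i=10$. The resulting $17$ elements generate $G_s$. \qed

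\section{The automorphism group of the Enriques surface $Z_0$}\label{sec:Z}
We prove Theorem~\ref{thm:Z}. Let $k=0$, so that $Z_0=X_0/\gen\varepsilon$. The group $\Aut(Z_0)$ is the quotient by $\gen\varepsilon$ of the centralizer of $\varepsilon$ in $G$. Let $N_Z$ and $D_Z$ be the fixed loci of $\varepsilon$ in $N$ and $D$. By~\cite[Section~10]{Sh}, the convex cone $N_Z$ is tessellated by the $\Aut(Z_0)$-translates of $D_Z$, and the inner walls of $D_Z$ are given by the ten vectors in $o_3$. Since $D_Z$ contains an interior point of $D$, its stabilizer is $F/\gen\varepsilon\cong M_{10}$.

As $\nu_3=-1$, a Leech root $x$ with $x_S\in o_3$ is joined to the two components $A_1$ of $J_0$ and to no other vertex of $J_0$. For two such roots $x\ne x'$, we therefore have
$$
\gen{x_S,x'_S}=\gen{x,x'}+1\ge1.
$$
So their hyperplanes do not meet in $\PPP$. Hence each inner facet separates $N_Z$, and the adjacency graph of the tessellation is a tree.

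The group $\Aut(Z_0)$ acts transitively on the oriented edges of this tree. In the notation of Section~\ref{subsec:X0}, the stabilizers of an oriented edge and of the underlying edge are
$$
F_v/\gen\varepsilon\cong3^2:Q_8\qquad\text{and}\qquad \gen{F_v,t}/\gen\varepsilon\cong3^2:SD_{16}.
$$
The action on the barycentric subdivision of the tree gives the amalgamated product.

Let $u$ be the image of $\rho t$ in $\Aut(Z_0)$. It acts on $P$ with order $8$, so $u^2$ is a nontrivial element of $M_{10}$. An element $u'$ of order $8$ of $M_{10}$ lies in only one maximal subgroup, namely the normalizer $SD_{16}$ of $\gen{u'}$. These subgroups have trivial common intersection, so we can choose $u'$ with $\gen{u^2,u'}=M_{10}$. Then $u$ and $u'$ generate $\Aut(Z_0)$. \qed

\end{document}
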